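\documentclass[11pt,reqno]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\usepackage{algorithmicx,algorithm,algpseudocode}
\algnewcommand{\Input}{\item[\textbf{Input:}]}
\algnewcommand{\Output}{\item[\textbf{Output:}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Bin}{\mathrm{Binomial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\neigh}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title{A Short Proof of Exact Matching for Random Graphs\\ with Constant Correlation}
\author{Claude}
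\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ and $G'$ be correlated $G(n,p)$ graphs with $\E[G_{ij}G'_{ij}]=p(1-\alpha)$, and let the vertices of $G$ be relabeled by a hidden permutation $\pi$. Mao, Rudelson, and Tikhomirov proved that $\pi$ can be recovered exactly, with high probability and in expected time $n^{2+o(1)}$, if $(1+\eps)\log n\le np\le n^{1/(R\log\log n)}$ and $\alpha\le\min(\alpha_0,\eps/4)$ for some absolute constants $\alpha_0$ and $R$. We give a short, self-contained proof of this theorem and of its companion on almost exact matching. We obtain $\alpha_0=1/10$, $R=1000$, and expected time $\tilde O(n^2)$. The algorithm matches two vertices when many of their neighbors carry correlated trees, and it has no refinement stage. Its analysis consists of a second moment computation for a branching process and one breadth-first search.
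\end{abstract}

\tableofcontents

\section{Introduction}

In \emph{graph matching}, one is shown two noisy copies of a graph with unrelated vertex labels and is asked which vertex corresponds to which. For Erd\H{o}s--R\'enyi graphs, the first polynomial-time algorithm that finds the whole correspondence under a constant level of noise is due to Mao, Rudelson, and Tikhomirov \cite{MRT}. Their analysis is long, and later algorithms for sparse graphs rest on substantial machinery of their own. The purpose of this paper is to prove the results of \cite{MRT} in a few pages, using only textbook probability.

\subsection{The correlated Erd\H{o}s--R\'enyi graph model}\label{sec:model}

The model, introduced in \cite{PG}, has parameters $n$, $p\in(0,1)$, and $\alpha\in[0,1-p]$. One samples a $G(n,\frac{p}{1-\alpha})$ graph on $[n]=\{1,\dots,n\}$ and takes two independent thinnings $G$ and $G'$ of it, in each of which an edge survives with probability $1-\alpha$. Call $(G_{xy},G'_{xy})\in\{0,1\}^2$ the \emph{mark} of the pair $xy$. The marks of different pairs are independent, and their common law $\cL$ is determined by
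\[
\E G_{xy}=\E G'_{xy}=p,\qquad \E[G_{xy}G'_{xy}]=p(1-\alpha).
\]
Renaming each vertex $i$ of $G$ as $\pi(i)$ gives a graph $G^\pi$. The task is to compute the permutation $\pi$ from $G^\pi$ and $G'$. As in \cite{MRT}, the algorithm knows $n$ and $p$.

\subsection{Prior work and our contributions}

For sparse graphs, the information-theoretic threshold for exact matching is at $np(1-\alpha)=\log n$ \cite{WXY}. Table~\ref{tab} lists the efficient algorithms known to us that work near this threshold with constant $\alpha$. There $\tau\approx0.338$ is Otter's tree-counting constant.

\begin{table}[h]
\caption{Exact matching of sparse graphs with constant noise, for $np(1-\alpha)\ge(1+\eps)\log n$}
\label{tab}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & Further conditions & Time & Seeded stage\\
\hline
\cite{MRT} & $\alpha\le\min(\alpha_0,\eps/4)$, \ $np\le n^{1/(R\log\log n)}$ & $n^{2+o(1)}$ & yes\\
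\hline
\cite{MWXY} & $(1-\alpha)^2\ge\tau+\eps$ & $n^{C}$, $C$ large & yes\\
\hline
\cite{CWYb} & $(1-\alpha)^2\ge\tau+\eps$, \ $np\le(\log n)^{O(1)}$ & $n^{2+o(1)}$ & yes\\
\hline
Here & $\alpha\le1/10$, \ $np\le n^{1/(1000\log\log n)}$ & $\tilde O(n^2)$ & no\\
\hline
\end{tabular}
\end{table}

The proof in \cite{MRT} attaches a signature to each vertex and needs the comparison of two signatures to be correct with probability $1-n^{-K}$. This calls for uniform control of the neighborhoods of typical vertices, a sparsification of the signatures, and separate estimates for overlapping neighborhoods. An iterative seeded stage then repairs the atypical vertices. Mao, Wu, Xu, and Yu \cite{MWXY} analyze the moments of signed counts of special trees, called chandeliers. Cheng, Wang, and Ying \cite{CWYb} use likelihood ratios of trees, approximated through the Jerrum--Sinclair--Vigoda algorithm for the permanent. The last two works tolerate much more noise than we do. Neither contains the theorem of \cite{MRT}, because of the running time in one case and the degree range in the other.

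We borrow two ideas. The first is the \emph{partition tree} signature of \cite{MRT}, which sorts the descendants of a vertex by the pattern of high and low degrees along the path leading to them. The second is to compare two vertices through the \emph{dangling trees} of their neighbors, as in the work of Ganassali, Massouli\'e, and Lelarge \cite{GM,GML}. We use it in the form of greedy matchings in witness graphs, as in \cite{CWYa,CWYb}.

Our contribution is to show that, with a suitable test, each idea removes the difficulties of the other. When the neighbors vote, the test needs to recognize correlated trees only with probability $1-o(1)$. For an inner product of signatures, Chebyshev's inequality gives this. Cycles and overlaps spoil only a few votes, so their effect on signatures never has to be estimated. Finally, the vote is reliable at all vertices of reasonable degree simultaneously, so there is nothing left to repair.

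\subsection{Main results}

We use the cost model of \cite{MRT}, in which an arithmetic operation, a square root, or a logarithm takes time $\tilde O(1)$. Expected running times are averages over the graphs and the coins of the algorithm. One algorithm $F$, whose coins are independent of the graphs, gives both theorems.

\begin{theoremIntro}[Almost exact matching]\label{thm:A}
For every $K>0$ there is $n_0$ such that the following holds. Let
\[
n\ge n_0,\qquad \alpha\le 1/10,\qquad \log n\le np(1-\alpha)\le n^{\frac{1}{1000\log\log n}}.
\]
Then $F$ runs in expected time $\tilde O(n^2)$, and for every permutation $\pi$,
\[
\p\big\{F(G^\pi,G')(i)\ne\pi(i)\text{ for at most $\sqrt n$ vertices }i\big\}\ge1-n^{-K}.
\]
\end{theoremIntro}

\begin{theoremIntro}[Exact matching]\label{thm:B}
For every $\eps\in(0,1]$ there is $n_0$ such that the following holds. Let
\[
n\ge n_0,\qquad \alpha\le\min(1/10,\eps/4),\qquad (1+\eps)\log n\le np\le n^{\frac{1}{1000\log\log n}}.
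\]
Then $F$ runs in expected time $\tilde O(n^2)$, and for every permutation $\pi$,
\[
\p\big\{F(G^\pi,G')=\pi\big\}\ge1-n^{-10}-\exp(-\eps pn/10).
\]
\end{theoremIntro}

These are the two main theorems of \cite{MRT}, with explicit constants and with $\tilde O(n^2)$ in place of $n^{2+o(1)}$ in the second.

\subsection{Notation}

Put $d=np$. From now on we assume that $n$ is large and that
\begin{equation}\label{eq:range}
0\le\alpha\le1/10,\qquad \log n\le d\le n^{\frac{1}{900\log\log n}}.
\end{equation}
This covers both theorems. All asymptotic statements are uniform over \eqref{eq:range}, and $\tilde O$ hides powers of $\log n$. A probability is \emph{negligible} if it is $n^{-\omega(1)}$. We fix
\[
m=\lceil100\log\log n\rceil,\quad \lambda=(\log n)^2,\quad \Delta=d^2,\quad t=\lceil\sqrt{\log n}\rceil,\quad \kappa=\frac{\log n}{\sqrt{\log\log n}},
\]
and note that
\begin{equation}\label{eq:sizes}
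2^m=\tilde O(1),\qquad \Delta=n^{o(1)},\qquad \Delta^{m+4}\le n^{2/9+o(1)}\le n^{1/4}.
\end{equation}
We write $\neigh_\Gamma(u)$ for the set of neighbors of $u$ in a graph $\Gamma$, and $\nu(\Gamma)$ for the largest size of a matching in $\Gamma$.

Chernoff's inequality is used in the following form. If $B$ is binomial with mean $\mu$, then $e^{-\mu}(e\mu/x)^x$ is an upper bound for $\p\{B\ge x\}$ when $x\ge\mu$, and for $\p\{B\le x\}$ when $0<x\le\mu$. For example, the union $H=G\cup G'$ is an Erd\H{o}s--R\'enyi graph with edge probability at most $2p$, so
\begin{equation}\label{eq:maxdeg}
\p\{H\text{ has a vertex of degree greater than }\Delta\}\le n(2e/d)^{d^2}=n^{-\omega(1)}.
\end{equation}

\section{Algorithms and theoretical guarantees}

\subsection{Signatures and a test for trees}\label{sec:test}

Let $T$ be a rooted tree, with the root at depth $0$. If a node $x$ has $D_x$ children, put
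\[
\xi_x=\frac{D_x-d}{\sqrt d},\qquad
\sigma_x=\begin{cases}+1&\text{if }\xi_x\ge0,\\-1&\text{if }\xi_x<0.\end{cases}
\]
A node $x$ at depth $m+1$, with ancestors $x_1,\dots,x_m$ at depths $1,\dots,m$, has the \emph{word} $w(x)=(\sigma_{x_1},\dots,\sigma_{x_m})$. The sign of the root is not used. The \emph{signature} of $T$ consists of the numbers
\[
N_s=|\{x:w(x)=s\}|,\qquad f_s=\sum_{x:\,w(x)=s}\xi_x,\qquad s\in\{-1,1\}^m.
\]
Up to normalization, this is the signature of \cite{MRT}. Primes denote the same quantities for a second tree $T'$. We write $T\approx T'$ if
\begin{equation}\label{eq:test}
Q>\lambda\sqrt V,\qquad\text{where}\quad Q=\sum_sf_sf'_s,\quad V=\sum_sN_s(f'_s)^2.
\end{equation}

\subsection{Matching by votes}

To compare a vertex $i$ of one graph with a vertex $j$ of the other, we apply \eqref{eq:test} to the trees that start at their neighbors and lead away from $i$ and $j$. One tree per directed edge would require about $n^2d^2$ tests. To save time, every vertex $u$ splits its neighbors into two random parts and builds just two trees. When voting for a neighbor $i$, it uses the tree built from the part that does not contain $i$.

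Recall that a walk is \emph{non-backtracking} if it never reverses its previous step. Such walks from a given vertex form a rooted tree, in which the children of a walk are its extensions by one step.

\begin{algorithm}[ht]
\caption{{\tt MatchByVotes}}
\label{alg}
\begin{algorithmic}[1]
\Input two graphs $\Gamma$ and $\Gamma'$ on $[n]$
\Output a permutation $\hat\pi=F(\Gamma,\Gamma')$
\State \textbf{if} $\Gamma$ or $\Gamma'$ has a vertex of degree greater than $\Delta$ \textbf{then return} the identity\label{line:stop}
\State split each $\neigh_\Gamma(u)$ into $A_0(u)$ and $A_1(u)$, using an independent fair coin for each neighbor
\State $T(u,b)\leftarrow$ the tree of non-backtracking walks in $\Gamma$ of length at most $m+2$ that start at $u$ and whose first step goes to $A_b(u)$, for $u\in[n]$ and $b\in\{0,1\}$
\State define $A'_b(u)$ and $T'(u,b)$ from $\Gamma'$ in the same way, and compute all $4n$ signatures
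\State $W_{ij}\leftarrow$ the empty bipartite graph between $\neigh_\Gamma(i)$ and $\neigh_{\Gamma'}(j)$, for $i,j\in[n]$
\For{all $(u,b)$ and $(u',b')$ with $T(u,b)\approx T'(u',b')$}
\State add the edge $(u,u')$ to $W_{ij}$ for every $i\in A_{1-b}(u)$ and $j\in A'_{1-b'}(u')$
\EndFor
\State \emph{accept} each pair $(i,j)$ for which a greedy maximal matching in $W_{ij}$ has at least $t$ edges
\State \Return a permutation with $\hat\pi(j)=i$ for all accepted $(i,j)$, or the identity if none exists
\end{algorithmic}
\end{algorithm}

For $i\in\neigh_\Gamma(u)$, let $T(u\setminus i)$ be the tree $T(u,b)$ for which $i\notin A_b(u)$. Define $T'(u'\setminus j)$ similarly. The \emph{witness graph} $W_{ij}$ is then described by
\begin{equation}\label{eq:W}
(u,u')\text{ is an edge of }W_{ij}\quad\Longleftrightarrow\quad T(u\setminus i)\approx T'(u'\setminus j).
\end{equation}
In the analysis, we take \eqref{eq:W} as the definition of $W_{ij}$ even if the algorithm stops at line~\ref{line:stop}. The following theorem is proved in Section~\ref{sec:conclusion}.

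\begin{theorem}[All vertices with enough common edges are matched]\label{thm:main}
Assume \eqref{eq:range}. On input $(G^\pi,G')$, Algorithm~\ref{alg} runs in expected time $\tilde O(n^2)$. Outside an event of negligible probability, its output satisfies $\hat\pi(i)=\pi(i)$ for every $i$ with $\deg_{G\cap G'}(i)\ge\kappa$.
\end{theorem}

\subsection{Almost exact and exact matching}

Given Theorem~\ref{thm:main}, it remains to count the vertices of low degree in $G\cap G'$. Let $B$ be binomial with mean $\mu=(1-o(1))(1-\alpha)d$. Since $\kappa/\mu\to0$, Chernoff's inequality gives
\begin{equation}\label{eq:low}
\p\{B\le\kappa\}\le e^{-\mu}(e\mu/\kappa)^\kappa=\exp\big(-(1-o(1))(1-\alpha)d\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $k=\lceil\sqrt n\rceil$ and fix a set $S$ of $k$ vertices. The numbers of edges of $G\cap G'$ from the individual vertices of $S$ to $[n]\setminus S$ are independent $\Bin(n-k,p(1-\alpha))$ variables. By \eqref{eq:low} and the assumption $(1-\alpha)d\ge\log n$, each is at most $\kappa$ with probability at most $n^{-1+o(1)}$. So the probability that $G\cap G'$ has $k$ or more vertices of degree below $\kappa$ is at most $\binom nk n^{-(1-o(1))k}\le n^{-k/3}$, which is negligible. Now apply Theorem~\ref{thm:main}.
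\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have $\log n\le d/(1+\eps)\le(1-\eps/2)d$ and $1-\alpha\ge1-\eps/4$. By \eqref{eq:low}, the probability that some vertex of $G\cap G'$ has degree below $\kappa$ is at most
\[
n\exp\big(-(1-o(1))(1-\alpha)d\big)\le\exp\big(-(\eps/4-o(1))d\big)\le\exp(-\eps d/10).
\]
Now apply Theorem~\ref{thm:main}.
\end{proof}

The left side of the last display tends to zero whenever $np(1-\alpha)\ge(1+\eps)\log n$. This gives the last row of Table~\ref{tab}.

\subsection{Further related work}

Signatures built from the degrees of neighbors were analyzed in \cite{DMWX}, for vanishing noise. The limits of testing correlation between Galton--Watson trees are studied in \cite{GML,GMS}. Three dangling trees are used for partial matching in \cite{GML} and for almost exact matching in \cite{CWYa}. The observation that asking for more of them excludes \emph{all} wrong pairs is made in \cite{CWYb}, where five are used, and Proposition~\ref{prop:wrong} is a version of it. Coupling a breadth-first search with a branching process is a standard device, also used in this line of work. For dense graphs, which we do not treat, see \cite{DL}.

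\section{Overview of the analysis}

Section~\ref{sec:trees} studies the test \eqref{eq:test} on branching processes. For independent trees, $Q/\sqrt V$ is conditionally a normalized sum of independent variables, so it almost never reaches $\lambda$. For correlated trees, the mean of $Q$ comes from the nodes that belong to both trees and have the same word in both. Their number grows by a factor of at least $0.75d$ per generation. The fluctuations of $Q$, and the size of $\sqrt V$, are governed by $(\sum_sN_sN'_s)^{1/2}$, which grows by a factor of about $d/\sqrt2$ per generation. Since $0.75>1/\sqrt2$, the mean exceeds both by a large power of $\log n$ after $m$ generations.

Section~\ref{sec:graphs} returns to the graphs. For any two vertices, however close, all but a few of the trees at their neighbors can be identified with independent branching processes. Hence $W_{ij}$ has a small vertex cover for a wrong pair, and a large matching for a correct pair.

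\section{Signatures of random trees}\label{sec:trees}

Let $\cT$ be the following random tree with marked edges. Every node of depth at most $m+1$ draws $n$ independent marks with law $\cL$. For each mark other than $(0,0)$ it gets a child, and that mark is written on the edge to the child.

To obtain a tree $T$ from $\cT$, keep the edges whose mark has first coordinate $1$, discard each edge at the root independently with probability $1/2$, and take the component of the root. Obtain $T'$ in the same way from the second coordinates, with independent coins. We call $(T,T')$ a \emph{model pair}.

Consider a node $x$ of $\cT$ with depth between $1$ and $m+1$. Let $D_x$, $D'_x$, and $D^\cap_x$ count its marks with first coordinate $1$, with second coordinate $1$, and with both coordinates $1$, respectively. Define $\xi_x,\sigma_x$ from $D_x$ and $\xi'_x,\sigma'_x$ from $D'_x$ as in Section~\ref{sec:test}. For nodes of $T$ or $T'$, this agrees with the earlier notation. Given the first $k$ generations, the triples $(D_x,D'_x,D_x^\cap)$ at depth $k$ are i.i.d. We drop the subscript for a generic node.

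\subsection{Moment estimates}

\begin{lemma}[A single node]\label{lem:node}
The following hold, and so do the same statements with primes exchanged.
\begin{enumerate}[label=(\alph*)]
\item $\E\xi=0$, $\E\xi^2\le1$, $\E\xi^4\le4$, $\E[\xi\xi']\ge1/2$, and $\E e^{c\xi}\le e^{c^2}$ for $|c|\le1$.
\item $0.49d\le\E[D\1\{\sigma=a\}]\le0.51d$ for $a=\pm1$, and $\E[D^\cap\1\{\sigma=\sigma'\}]\ge0.75d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D$ is $\Bin(n,p)$, we have $\E\xi=0$, $\E\xi^2=1-p$, and $\E\xi^4\le3+1/d$. The definition of $\cL$ gives $\E[\xi\xi']=1-\alpha-p$. Also $\E e^{h(D-d)}\le e^{d(e^h-1-h)}\le e^{dh^2}$ for $|h|\le1$, and we take $h=c/\sqrt d$. This proves (a).

The vector $(\xi,\xi')$ is a sum of $n$ independent centered vectors of norm $O(d^{-1/2})$. Take any sequence of parameters satisfying \eqref{eq:range} along which $n\to\infty$ and $\alpha$ converges. By Lindeberg's central limit theorem, $(\xi,\xi')$ converges in law to a Gaussian pair with standard marginals and correlation at least $0.9>\cos27^\circ$. By Sheppard's formula, such a pair with correlation $\cos\theta$ has different signs with probability $\theta/180^\circ$. Hence, uniformly in the parameters, $\p\{\sigma=a\}=1/2+o(1)$ and $\p\{\sigma=\sigma'\}\ge0.85-o(1)$.

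For $Y\in\{D,D^\cap\}$ and any event $A$, we have $|\E[Y\1_A]-\E Y\cdot\p(A)|\le\sqrt{\Var\,Y}\le\sqrt d$. Part (b) follows, since $\E D=d$, $\E D^\cap\ge0.9d$, and $0.9\cdot0.85>0.75$.
\end{proof}

Let $\Pi$ be the set of pairs $(x,y)$ of nodes at depth $m+1$ with $x\in T$, $y\in T'$, and $w(x)=w'(y)$. Let $M$ be the number of such pairs with $x=y$. Then $|\Pi|=\sum_sN_sN'_s$.

\begin{lemma}[Pairs with the same word]\label{lem:pairs}
We have $\Var\,M=O\big((\E M)^2/d\big)$ and $\E|\Pi|=O\big((\E M)^2/(\log n)^7\big)$.
\end{lemma}

\begin{proof}
Both $M$ and $N_s$ have the form $Z_{m+1}$, where $Z_0=1$ and $Z_{k+1}$ is a sum of $Z_k$ independent copies of a variable $Y_k$.
\begin{itemize}
\item For $M$, let $Z_k$ count the nodes of $T\cap T'$ at depth $k$ whose ancestors at depths $1,\dots,k-1$ all have $\sigma=\sigma'$. Then $Y_0$ is $\Bin(n,p(1-\alpha)/4)$, and $Y_k=D^\cap\1\{\sigma=\sigma'\}$ for $k\ge1$.
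\item For $N_s$, let $Z_k$ count the nodes of $T$ at depth $k$ whose ancestors at depths $1,\dots,k-1$ have signs $s_1,\dots,s_{k-1}$. Then $Y_0$ is $\Bin(n,p/2)$, and $Y_k=D\1\{\sigma=s_k\}$ for $k\ge1$.
\end{itemize}
In both cases $\Var\,Y_0\le\E Y_0$, and $\E Y_k\ge d/5$ and $\E Y_k^2\le\E D^2\le2d^2$ for all $k$. Iterating the identity $\Var\,Z_{k+1}=(\E Y_k)^2\,\Var\,Z_k+\E Z_k\cdot\Var\,Y_k$ gives
\[
\frac{\Var\,Z_{m+1}}{(\E Z_{m+1})^2}=\sum_{k=0}^m\frac{\Var\,Y_k}{(\E Y_k)^2\,\E Z_k}\le\frac5d+50\sum_{k\ge1}\Big(\frac5d\Big)^k=O(1/d).
\]
This proves the first claim, and shows that $\E N_s^2\le2(\E N_s)^2$. By Lemma~\ref{lem:node}(b), $\E N_s\le(d/2)(0.51d)^m$ and $\E M\ge(d/5)(0.75d)^m$. Since $N_s$ and $N'_s$ have the same law, $\E[N_sN'_s]\le\E N_s^2$. Therefore
\[
\frac{\E|\Pi|}{(\E M)^2}\le13\Big(\frac{2\cdot0.51^2}{0.75^2}\Big)^m\le13\cdot0.93^m\le\frac{13}{(\log n)^7}.\qedhere
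\]
\end{proof}

\subsection{Independent and correlated trees}

\begin{prop}[Independent trees fail the test]\label{prop:null}
Let $T$ be the first tree of a model pair. For every fixed rooted tree $S$, we have $\p\{T\approx S\}\le e^{1-\lambda}$.
\end{prop}

\begin{proof}
Let $f'$ come from the signature of $S$, and condition on $T$ down to depth $m+1$. This fixes the words, and hence $V$. Summing over the nodes $x$ of $T$ at depth $m+1$, we have $Q=\sum_xf'_{w(x)}\xi_x$ and $V=\sum_x(f'_{w(x)})^2$. If $V=0$, then $Q=0$ and the test fails. Otherwise $Q/\sqrt V=\sum_xc_x\xi_x$, where $\sum_xc_x^2=1$ and the $\xi_x$ are independent. By Lemma~\ref{lem:node}(a), the conditional expectation of $e^{Q/\sqrt V}$ is at most $e$. Markov's inequality finishes the proof.
\end{proof}

\begin{prop}[Correlated trees pass the test]\label{prop:alt}
For a model pair, $\p\{T\not\approx T'\}=O(1/\log n)$.
\end{prop}

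\begin{proof}
Let $\cF$ be generated by $\cT$ down to depth $m+1$, with its marks, and by the coins at the root. Then $\Pi$, $M$, and all $N_s,N'_s$ are $\cF$-measurable. Given $\cF$, the vectors $(\xi_x,\xi'_x)$ at depth $m+1$ are independent and centered. Since $Q=\sum_{(x,y)\in\Pi}\xi_x\xi'_y$, Lemma~\ref{lem:node}(a) gives
\[
\E[Q\mid\cF]\ge M/2,\qquad \Var(Q\mid\cF)\le8|\Pi|,\qquad \E[V\mid\cF]\le\sum_sN_sN'_s=|\Pi|.
\]
To see the middle bound, note that two terms $\xi_x\xi'_y$ and $\xi_{\tilde x}\xi'_{\tilde y}$ are uncorrelated unless $\{x,y\}=\{\tilde x,\tilde y\}$. So each term is correlated with at most two terms, itself included, and each covariance is at most $\E\xi^4\le4$.

Put $\mu=\E M$. Suppose that
\[
M\ge\mu/2,\qquad |Q-\E[Q\mid\cF]|\le\mu/8,\qquad \lambda\sqrt V<\mu/8.
\]
Then $Q\ge\mu/8>\lambda\sqrt V$, so $T\approx T'$. By the inequalities of Chebyshev and Markov, the probability that one of the three conditions fails is at most
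\[
\frac{4\,\Var\,M+512\,\E|\Pi|+64\lambda^2\,\E|\Pi|}{\mu^2}.
\]
By Lemma~\ref{lem:pairs}, this is $O(1/d)+O((\log n)^{-3})=O(1/\log n)$.
\end{proof}

\section{Witness graphs of wrong and correct pairs}\label{sec:graphs}

Relabeling the first graph only relabels the witness graphs, and below we use only their matching numbers and their numbers of edges. We may therefore take $\pi$ to be the identity, so that $\Gamma=G$ and $\Gamma'=G'$. Recall that $H=G\cup G'$.

\subsection{The neighborhood of two vertices}

\begin{lemma}[Coupling with few spoiled neighbors]\label{lem:coupling}
Fix $i,j\in[n]$, possibly equal. Let $I=\{i,j\}$ and $U=(\neigh_H(i)\cup\neigh_H(j))\setminus I$. On an enlarged probability space, there are pairs of trees $(T_u,T'_u)$, $u\in U$, and a random set $X\subset[n]$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Given the marks of all vertex pairs that meet $I$, the $(T_u,T'_u)$ are independent model pairs.
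\item Let $v\in I$ and $u\in\neigh_H(v)\setminus X$. Then $u\in U$, and $v$ is the only $H$-neighbor of $u$ in $I$. As rooted trees, $T(u\setminus v)\cong T_u$ if $uv\in G$, and $T'(u\setminus v)\cong T'_u$ if $uv\in G'$.
\item For every integer $k\ge1$, we have $\p\{|X|>2(k-1)\}\le n^{-k/3}+n^{-\omega(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The search.}
We grow a forest $\Phi\subset H$ by breadth-first search, starting with the vertices of $I$ as roots. To \emph{process} a vertex $x$, read the mark of $xy$ for every $y$ not yet in $\Phi$, and attach $y$ as a child of $x$ if this mark is nonzero. We process all vertices of depth at most $m+2$ in $\Phi$. No mark is read twice, the vertices of depth one form $U$, and all $H$-neighbors of a processed vertex end up in $\Phi$.

\smallskip
\emph{The trees.}
When a vertex $x\notin I$ is processed, we also draw an independent \emph{auxiliary} mark with law $\cL$ for every $y$ that was already in $\Phi$, including $y=x$. Thus $x$ receives exactly $n$ marks. Each nonzero auxiliary mark gives $x$ a dummy child, whose descendants are generated with fresh randomness by the rule defining $\cT$. Dummy nodes are not part of $\Phi$ and do not affect the search.

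For $u\in U$, let $\cT_u$ be the marked tree formed by $u$ and its real and dummy descendants, down to $m+2$ generations below $u$. Each node above the last generation receives $n$ independent marks with law $\cL$. These are independent of all earlier marks and of the marks of the pairs that meet $I$. So, given the latter, the $\cT_u$ are independent copies of $\cT$.

It remains to specify the coins at the roots. We may assume that the algorithm tosses its coins in advance, one for each ordered pair of vertices in each graph. Let $v$ be the parent of $u$ in $\Phi$. In forming $T_u$ from $\cT_u$, discard a real edge $uy$ at the root if the $G$-coins of $(u,y)$ and $(u,v)$ agree. In forming $T'_u$, use the $G'$-coins. For dummy edges use fresh coins. All these decisions are fair and independent, which proves (a).

\smallskip
\emph{The spoiled set.}
A \emph{defect} is either a nonzero auxiliary mark, or an edge of $H$ that joins two vertices of $\Phi$ but is not an edge of $\Phi$. A defect of the first kind \emph{touches} the vertex that drew it, and one of the second kind touches its two endpoints. Let $X$ consist of the touched vertices of $I$, together with those $u\in U$ whose subtree in $\Phi$ contains a touched vertex. Each defect contributes at most two elements to $X$.

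Let $v\in I$ and $u\in\neigh_H(v)\setminus X$. No defect touches $u$, so every edge of $H$ between $u$ and $I$ lies in $\Phi$. Hence $u$ is a child of $v$ and has no other neighbor in $I$. Moreover, a processed vertex in the subtree of $u$ has no dummy children, and its $H$-neighbors are exactly its parent and its children. So the non-backtracking walks in $H$ of length at most $m+2$ that start at $u$, and do not step first to $v$, are exactly the downward paths from the root of $\cT_u$. Restricting to the edges of $G$ or $G'$, and to the first steps allowed by the coins, gives (b).

\smallskip
\emph{Counting defects.}
Condition on the marks read by the search; they determine the vertex count $|\Phi|$. Every defect is a nonzero auxiliary mark or a nonzero unread mark between two vertices of $\Phi$. There are at most $2|\Phi|^2$ auxiliary and unread marks of this kind. They are still independent, and each is nonzero with probability at most $2p$. If $|\Phi|\le n^{1/4}$, the conditional probability of $k$ or more defects is thus at most $(4\sqrt n\,p)^k\le n^{-k/3}$. Finally, if all degrees in $H$ are at most $\Delta$, then $|\Phi|\le\Delta^{m+4}\le n^{1/4}$ by \eqref{eq:sizes}. Now (c) follows from \eqref{eq:maxdeg}.
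\end{proof}

\subsection{Matchings in the witness graphs}

\begin{prop}[Wrong pairs]\label{prop:wrong}
For $i\ne j$ and every integer $k\ge1$,
\[
\p\{\nu(W_{ij})>4(k-1)\}\le n^{-k/3}+n^{-\omega(1)}.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:coupling}. By (a) and Proposition~\ref{prop:null}, outside an event of probability $n^2e^{1-\lambda}=n^{-\omega(1)}$ we have $T_u\not\approx T'_{u'}$ for all distinct $u,u'\in U$. Suppose that this holds. If $W_{ij}$ had an edge $(u,u')$ with $u,u'\notin X$, then (b) and \eqref{eq:W} would give $u\ne u'$ and $T_u\approx T'_{u'}$, a contradiction. So every edge has an endpoint in $X$. Each element of $X$ occurs at most once on each side of $W_{ij}$, whence $\nu(W_{ij})\le2|X|$. Now use (c).
\end{proof}

\begin{prop}[Correct pairs]\label{prop:correct}
For every $i$, the probability that $\deg_{G\cap G'}(i)\ge\kappa$ and $\nu(W_{ii})<2t$ is negligible.
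\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:coupling} with $j=i$. Condition on the marks of the pairs containing $i$, and suppose that $i$ has $\ell\ge\kappa$ neighbors in $G\cap G'$. By (a) and Proposition~\ref{prop:alt}, the events $T_u\not\approx T'_u$ for these neighbors are independent, each of probability at most $C/\log n$ for an absolute constant $C$. The probability that at least $\ell/2$ of them occur is at most
\[
2^\ell\Big(\frac{C}{\log n}\Big)^{\ell/2}\le\Big(\frac{4C}{\log n}\Big)^{\kappa/2}=n^{-\omega(1)}.
\]
By (c) with $k=t$, the unconditional probability that $|X|>2t$ is also negligible. Outside these two events, (b) and \eqref{eq:W} show that $W_{ii}$ has at least $\ell/2-2t\ge2t$ edges of the form $(u,u)$. These edges form a matching.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.}
We combine \eqref{eq:maxdeg}, Proposition~\ref{prop:wrong} with $k=\lceil t/4\rceil$, and Proposition~\ref{prop:correct} in a union bound over all pairs of vertices. Outside an event of negligible probability, the algorithm does not stop at line~\ref{line:stop}, we have $\nu(W_{ij})<t$ for all $i\ne j$, and $\nu(W_{ii})\ge2t$ for all $i$ with $\deg_{G\cap G'}(i)\ge\kappa$. A maximal matching in a graph $W$ has between $\nu(W)/2$ and $\nu(W)$ edges. So no wrong pair is accepted, and $(i,i)$ is accepted for every such $i$.

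\smallskip
\emph{Running time.}
Line~\ref{line:stop} takes time $\tilde O(n^2)$. If the algorithm continues, each of the $4n$ trees has at most $n^{1/4}$ nodes by \eqref{eq:sizes}, so all signatures are computed in time $\tilde O(n^{5/4})$. Each of the $4n^2$ tests takes time $\tilde O(2^m)=\tilde O(1)$. The remaining steps take time $\tilde O(n^2)$, plus $\tilde O(1)$ for each edge of each witness graph.

When all degrees are at most $\Delta$, a witness graph has at most $\Delta^2$ edges. By Proposition~\ref{prop:wrong} with $k=1$, a given $W_{ij}$ with $i\ne j$ has an edge with probability at most $2n^{-1/3}$. The expected total number of edges created is therefore at most $\Delta^2(n+2n^{5/3})=o(n^2)$.
\end{proof}

\end{document}
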